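\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}
\titleformat{\subsection}[hang]{\scshape\bfseries}{\thesubsection.}{4pt}{}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\DeclareMathOperator{\prank}{prank}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}\Large\bfseries\scshape
A short proof of the quantitative inverse theorem for the $\U^5$ and $\U^6$ norms in $\F_2^n$
\end{center}
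\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mili\'cevi\'c's quantitative inverse theorem for the $\U^5$ and $\U^6$ norms in $\F_2^n$ rests on the following result. If a multilinear form in four or five variables has correlation $c$ with the multiplicative derivatives of a bounded function, then it is close in partition rank to a strongly symmetric form. We give a short proof of this result, which also lowers the bound from a tower of exponentials in $c^{-1}$ to a power of $\log(2/c)$. The proof uses a positivity inequality and an explicit linear operator that symmetrizes approximately symmetric forms.
\end{abstract}

\section{Introduction}

We start with the norms in question. Throughout, $G$ is a finite-dimensional vector space over $\F_2$ and $\D$ is the closed unit disc in $\mathbb{C}$.

\begin{defin}
For $f\colon G\to\mathbb{C}$ and $a\in G$, write $\partial_af(x)=f(x+a)\overline{f(x)}$. The \emph{Gowers uniformity norms}~\cite{Gowers} are defined by
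\[\|f\|_{\U^k}^{2^k}=\E_{x,a_1,\dots,a_k}\partial_{a_1}\cdots\partial_{a_k}f(x).\]
\end{defin}

Tao and Ziegler~\cite{TZ} proved that a bounded function with large $\U^k$ norm correlates with the phase of a \emph{non-classical polynomial} of degree at most $k-1$, that is, of a map $q\colon G\to\mathbb{R}/\mathbb{Z}$ whose additive derivatives of order $k$ all vanish. Their proof gives no bounds. In characteristic 2, bounds were obtained by Samorodnitsky~\cite{Sam} for $k=3$, by Tidor~\cite{Tidor} for $k=4$ and by Mili\'cevi\'c~\cite{Mil56} for $k=5,6$. Green and Peluse~\cite{GP} have recently given polynomial bounds for $k=4$, and Mili\'cevi\'c~\cite{MilQP} has given quasipolynomial bounds for all $k$ in high characteristic.

The papers~\cite{Tidor,Mil56} set out from the next theorem. A \emph{form in $k$ variables} will always mean a multilinear map $\alpha\colon G^k\to\F_2$, and its \emph{correlation} with $f$ is
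\[C(f,\alpha)=\E_{x,a_1,\dots,a_k}\partial_{a_1}\cdots\partial_{a_k}f(x)\,(-1)^{\alpha(a_1,\dots,a_k)}.\]
We write $\exp^{(t)}$ for the $t$-fold iterated exponential.

\begin{theorem}[Gowers and Mili\'cevi\'c~\cite{GM}]\label{partial}
If $k\geq3$ and $f\colon G\to\D$ has $\|f\|_{\U^k}\geq c>0$, then some form $\alpha$ in $k-1$ variables satisfies $|C(f,\alpha)|\geq1/\exp^{(O_k(1))}(O_k(c^{-1}))$.
\end{theorem}

What remains is to replace $\alpha$ by the derivative of a polynomial. Distances between forms are measured by the \emph{partition rank}~\cite{Naslund}: $\prank\alpha$ is the least number of products $\gamma(x_I)\gamma'(x_{[k]\setminus I})$ that sum to $\alpha$, where $\gamma,\gamma'$ are forms and $\emptyset\neq I\subsetneq[k]$ may vary from term to term. If $\alpha$ is symmetric in its first two variables, then its \emph{diagonal}
\[D\alpha(x,x_3,\dots,x_k)=\alpha(x,x,x_3,\dots,x_k)\]
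is a form in $k-1$ variables, since the characteristic is 2. A symmetric form $\sigma$ is \emph{strongly symmetric} if $D\sigma$ is symmetric, and \emph{alternating} if $D\sigma=0$. The strongly symmetric forms are the ones that arise as top derivatives of non-classical polynomials~\cite{TZ,Tidor}.

The main theorem of~\cite{Mil56} is the following statement for $k\in\{4,5\}$, with the bound $O(\exp^{(O(1))}c^{-1})$. The purpose of this paper is to prove it more simply. The better bound is a by-product.

\begin{theorem}\label{main}
Let $2\leq k\leq5$, let $f\colon G\to\D$, and let $\alpha$ be a form in $k$ variables with $|C(f,\alpha)|\geq c>0$. Then there is a strongly symmetric form $\sigma$ with
\[\prank(\alpha+\sigma)=O\big(\log^{O(1)}(2/c)\big).\]
\end{theorem}

The only outside result used in the proof is the comparison between bias and partition rank (Theorem~\ref{ranks}), which is used in~\cite{Mil56} as well. Together with Theorem~\ref{partial}, we recover the inverse theorem of~\cite{Mil56}.

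\begin{corollary}\label{inverse}
Let $2\leq k\leq6$ and let $f\colon G\to\D$ have $\|f\|_{\U^k}\geq c>0$. Then some non-classical polynomial $q$ of degree at most $k-1$ satisfies
\[\Big|\E_xf(x)e^{2\pi iq(x)}\Big|\geq1/\exp^{(O(1))}(O(c^{-1})).\]
\end{corollary}

\noindent\textbf{Outline of the proof.} For $\pi\in\Sym_k$ put $(\pi\alpha)(x_1,\dots,x_k)=\alpha(x_{\pi(1)},\dots,x_{\pi(k)})$. Call $\alpha$ \emph{$r$-approximately symmetric} if $\prank(\alpha+\pi\alpha)\leq r$ for all $\pi$. Here and below, $r$ is a positive integer. A form as in Theorem~\ref{main} is approximately symmetric, and the first step is to obtain some exact symmetry.

\begin{theorem}\label{symm}
Let $2\leq k\leq5$ and let $\alpha$ be an $r$-approximately symmetric form in $k$ variables. Then there is a form $\beta$ with $\prank(\alpha+\beta)=O(r^2)$ which is symmetric if $k\neq4$, and symmetric in its first three variables if $k=4$.
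\end{theorem}

The exception at $k=4$ is necessary~\cite{MilFar}. The case $k=5$ was conjectured by Tidor~\cite{Tidor} with a polynomial bound, and proved in~\cite{Mil56} with an iterated exponential one.

The diagonal $D\beta$ is now defined, and we show that it also correlates with a bounded function. By induction on $k$ it is close to a strongly symmetric form, which is in turn the diagonal of a strongly symmetric form $\sigma$. Thus $\beta+\sigma$ has a diagonal of small partition rank, and the next theorem finishes the proof.

\begin{theorem}\label{alt}
Let $3\leq k\leq5$ and let $\alpha$ be an $r$-approximately symmetric form in $k$ variables, which is symmetric if $k\neq4$, and symmetric in its first two variables if $k=4$. If $\prank D\alpha\leq r$, then there is an alternating form $\beta$ with $\prank(\alpha+\beta)=O(r^2)$.
\end{theorem}

\noindent\textbf{Comparison with~\cite{Mil56}.} The plan of symmetrizing and then subtracting a lift of the diagonal is Mili\'cevi\'c's. So are the reduction to products with a bilinear factor, the use of slices of $\alpha$ to build corrections, and the insight that $D\alpha=0$ removes the obstruction in four variables. He gains symmetry one variable at a time, using inductions over partitions, two weak regularity lemmas and a case analysis of coefficients. In place of this we use one operator, $W_I$, which commutes with permutations of the variables and annihilates the errors on a large subspace. It settles every case except $k=4$ of Theorem~\ref{alt}, where a single identity has to be checked. Only bilinear forms are ever regularized. Finally, the passage to the diagonal in~\cite{Mil56} uses Sanders's Bogolyubov--Ruzsa lemma, which we replace by a positivity argument modelled on Lovett's proof that analytic rank is subadditive~\cite{Lovett}.

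\section{Preliminaries}

\noindent\textbf{Notation.} Implied constants are absolute. The \emph{bias} of a form is $\bias\alpha=\E_x(-1)^{\alpha(x)}$. The transpose of a bilinear form $b$ is $b^\T(x,y)=b(y,x)$. A form \emph{vanishes on a subspace} $U$ if it is zero whenever all its arguments lie in $U$.

\begin{theorem}[Janzer~\cite{Janzer}, Mili\'cevi\'c~\cite{MilRank}]\label{ranks}
If $2\leq k\leq5$ and $\alpha$ is a form in $k$ variables with $\bias\alpha\geq c>0$, then $\prank\alpha=O(\log^{O(1)}(2/c))$.
\end{theorem}

\noindent\textbf{Passing to subspaces.} Let $U\leq G$ have codimension $d$ and let $p\colon G\to U$ be a projection. A form $\beta$ on $U$ extends to the form $\tilde\beta(x)=\beta(px_1,\dots,px_k)$ on $G$. This has the same symmetries as $\beta$, and is alternating if $\beta$ is. Replacing $x_i$ by $px_i$ in $\alpha$ for one $i$ at a time costs at most $d$ products each time, so
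\[\prank(\alpha+\tilde\beta)\leq\prank(\alpha|_U+\beta)+kd.\]
Hence in proving Theorems~\ref{symm} and~\ref{alt} we may pass to subspaces of codimension $O(r^2)$.

In particular, a product with a linear factor can be made to vanish by passing to a hyperplane. In two or three variables, every product has a linear factor. In four or five variables, every product has a linear or a bilinear factor.

\medskip
The next lemma is taken from~\cite{Mil56}, and we include its short proof.

\begin{lemma}\label{lift}
Let $k\geq3$. Every strongly symmetric form $\tau$ in $k-1$ variables equals $D\sigma$ for some strongly symmetric form $\sigma$ in $k$ variables.
\end{lemma}

\begin{proof}
Fix a basis $(e_i)$ of $G$. By symmetry, $\tau(e_{i_1},\dots,e_{i_{k-1}})$ depends only on the multiset of indices. The identity $\tau(x,x,y,\dots)=\tau(y,y,x,\dots)$ lets us transfer multiplicity from a repeated index to any other index present. So the value is a function $t$ of the \emph{set} of indices. Put $t=0$ on sets of size $k$, and define $\sigma(e_{i_1},\dots,e_{i_k})=t(\{i_1,\dots,i_k\})$. Then $\sigma$ is symmetric, and the forms $D\sigma$ and $\tau$ agree on basis vectors.
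\end{proof}

\section{Properties of correlating forms}

In this section $k$ is arbitrary. Call a function $K\colon G^k\to\mathbb{R}$ \emph{positive} if it has non-negative Fourier coefficients in each variable, whenever the other variables are fixed. (Its values may be negative.) Averaging a positive function over one variable gives a function of the other variables that is both positive and pointwise non-negative. For positive $K$ and $L$ we have
\begin{equation}\label{pos}
\E KL\geq\E K\cdot\E L.
\end{equation}
Indeed, Parseval's identity in the last variable gives $\E_{a_k}KL\geq\E_{a_k}K\cdot\E_{a_k}L$, and we conclude by induction on $k$.

Our main example is
\[K_{f,\alpha}(a_1,\dots,a_k)=(-1)^{\alpha(a_1,\dots,a_k)}\E_x\partial_{a_1}\cdots\partial_{a_k}f(x).\]
In each variable this is a character times an autocorrelation $\E_xg(x+a)\overline{g(x)}$, so it is positive. Its mean $C(f,\alpha)$ is therefore non-negative. Define
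\[M(\alpha)=\max_{f\colon G\to\D}C(f,\alpha).\]

\begin{lemma}\label{add}
Let $\alpha,\beta$ be forms in $k\geq2$ variables and let $f\colon G\to\D$. Then
\[M(\alpha+\beta)\geq M(\alpha)M(\beta)\qquad\text{and}\qquad C(f,\alpha+\beta)\geq2^{-\prank\beta}\,C(f,\alpha).\]
\end{lemma}

\begin{proof}
For $g\colon G\to\D$ put $h_t(x)=f(x)g(x+t)$. Then $\E_tK_{h_t,\alpha+\beta}=K_{f,\alpha}K_{g,\beta}$, so~\eqref{pos} gives
\[\E_tC(h_t,\alpha+\beta)\geq C(f,\alpha)\,C(g,\beta).\]
This proves the first inequality. Taking $g=1$ gives $C(f,\alpha+\beta)\geq C(f,\alpha)\bias\beta$. A single product is non-zero with probability at most $1/4$, so it has bias at least $1/2$. Adding the products in $\beta$ one by one proves the second inequality.
\end{proof}

The following is a version of the symmetry argument of Green and Tao~\cite{GT} and Samorodnitsky~\cite{Sam}.

\begin{lemma}\label{symarg}
For every form $\alpha$ and every transposition $\pi$ we have $\bias(\alpha+\pi\alpha)\geq M(\alpha)^2$.
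\end{lemma}

\begin{proof}
We may assume that $\pi=(1\,2)$. Fix $f\colon G\to\D$ and $a_3,\dots,a_k$, and put $g=\partial_{a_3}\cdots\partial_{a_k}f$, $b=\alpha(\cdot,\cdot,a_3,\dots,a_k)$ and $A=b+b^\T$. The substitution $a_1=x+y$, $a_2=x+y+z$ gives
\[C(g,b)=\E_z\E_{x,y}w_z(x)\overline{w_z(y)}(-1)^{A(x,y)},\qquad\text{where }w_z(x)=g(x)g(x+z)(-1)^{b(x,x+z)}.\]
By the Cauchy--Schwarz inequality in $x$ and $z$,
\[C(g,b)^2\leq\E_{y,y'}\Big|\E_x(-1)^{A(x,y+y')}\Big|=\bias A.\]
Average over $a_3,\dots,a_k$ and apply the Cauchy--Schwarz inequality again.
\end{proof}

\begin{lemma}\label{diag}
If $\alpha$ is a form in $k\geq3$ variables, symmetric in the first two, then $M(D\alpha)\geq M(\alpha)^3$.
\end{lemma}

\begin{proof}
Choose $f$ with $C(f,\alpha)=M(\alpha)$. Write $\alpha_a=\alpha(a,\cdot,\dots,\cdot)$ and
\[\kappa(a_1,a_2)=\E_{a_3,\dots,a_k}K_{f,\alpha}(a_1,\dots,a_k),\qquad\phi(a)=\E_{a_2}\kappa(a,a_2)=C(\partial_af,\alpha_a).\]
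Both functions are positive and pointwise non-negative, and both have mean $M(\alpha)$.

As in~\cite{Mil56}, we note that $\partial_{s+d}\partial_df=\partial_dh_s$, where $h_s(x)=\overline{f(x)f(x+s)}$. Hence
\[\psi(s):=\E_d\kappa(s+d,d)=C(h_s,D\alpha+\alpha_s).\]
Since $D\alpha=(D\alpha+\alpha_s)+\alpha_{s+d}+\alpha_d$, Lemma~\ref{add} gives $M(D\alpha)\geq\psi(s)\phi(s+d)\phi(d)$ for all $s$ and $d$. Therefore
\[M(D\alpha)\geq\E_s\Big(\psi(s)\max_d\phi(s+d)\phi(d)\Big)\geq\E_{a_1,a_2}\kappa(a_1,a_2)\phi(a_1)\phi(a_2)\geq M(\alpha)^3.\]
The last step is~\eqref{pos}, applied to the positive functions $\kappa(a_1,a_2)$ and $\phi(a_1)\phi(a_2)$.
\end{proof}

\section{Approximately symmetric forms}

\subsection{Free families}

Call a family $b_1,\dots,b_m$ of bilinear forms \emph{free} if the $16m$ values $b_s(x_i,x_j)$, for $s\in[m]$ and $i,j\in[4]$, can be prescribed arbitrarily by a suitable choice of vectors $x_1,\dots,x_4$. We write $\B=\{b_1,b_1^\T,\dots,b_m,b_m^\T\}$. The next lemma is the usual regularization of bilinear forms, with one addition: symmetric forms are split as $b+b^\T$, so that they need no separate treatment later.

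\begin{lemma}\label{free}
Given $r$ bilinear forms on $G$, there are a subspace $U$ of codimension $O(r^2)$ and a free family on $U$ of size $m\leq2r$ such that the given forms, restricted to $U$, lie in the span of $\B$.
\end{lemma}

\begin{proof}
Let $B$ be the span of the given forms and their transposes. While some non-zero member of $B$ has rank less than $200r$, restrict everything to its left kernel. This lowers $\dim B$, so it happens at most $2r$ times. Then restrict to the subspace $U$ on which the linear maps $x\mapsto b(x,x)$ vanish for all symmetric $b\in B$. This last step has codimension at most $2r$, so non-zero members of $B$ still have rank at least $196r$. In particular, no new member of $B$ becomes symmetric.

Choose a basis $\sigma_1,\dots,\sigma_m$ of the space $B_0$ of symmetric members of $B$, beginning with a basis of $\{b+b^\T:b\in B\}$. Write $\sigma_s=b_s+b_s^\T$, where $b_s\in B$ for the initial basis elements, and otherwise $b_s$ is the upper triangular part of the matrix of $\sigma_s$, whose diagonal is zero. Each $b\in B$ differs from a combination of the initial $b_s$ by a member of $B_0$, so $B$ lies in the span of $\B$. If $\psi$ is a non-trivial combination of the $b_s$ and $b_s^\T$, then either $\psi$ or $\psi+\psi^\T$ is a non-zero member of $B_0$. So $\psi$ has rank at least $98r$.

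A non-trivial combination of the $16m$ values is a quadratic form $Q=\sum_{i,j}\psi_{ij}(x_i,x_j)$ on $U^4$, where each $\psi_{ij}$ is a combination of the $b_s$. Its polarization $Q(x+y)+Q(x)+Q(y)$ has blocks $\psi_{ij}+\psi_{ji}^\T$, so it has rank at least $98r$. Squaring the Gauss sum gives $|\E(-1)^Q|\leq2^{-49r}<2^{-16m}$. By Fourier inversion, every choice of the $16m$ values is attained.
\end{proof}

\subsection{The symmetrizing operator}

Given a free family, choose vectors $u_b$, for $b\in\B$, such that
\begin{equation}\label{dual}
b'(u_b,u_{b^\T})=\mathbf{1}(b'=b)\qquad\text{for all }b,b'\in\B.
\end{equation}
To do so, prescribe $b_s(x_1,x_2)=1$ and all other values $0$, and take $u_{b_s}=x_1$ and $u_{b_s^\T}=x_2$. For distinct $i,j\in[k]$ and for $I\subseteq[k]$, define linear operators on forms in $k$ variables by
\[P_{ij}\alpha(x)=\sum_{b\in\B}b(x_i,x_j)\,\alpha(x)\big|_{x_i=u_b,\ x_j=u_{b^\T}},\qquad\quad W_I\alpha=\alpha+\sum_{\{i,j\}\subseteq I}P_{ij}\alpha.\]
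The reader may recognize in $W_I$ the first-order part of Wick ordering. Replacing $b$ by $b^\T$ shows that $P_{ij}=P_{ji}$, and the definition gives $\pi P_{ij}=P_{\pi(i)\pi(j)}\pi$. Thus
\begin{equation}\label{W}
\pi W_I=W_I\pi\quad\text{whenever }\pi(I)=I,\qquad\text{and}\qquad\prank(\alpha+W_I\alpha)=O(m).
\end{equation}

\begin{lemma}\label{kill}
Let $I\subseteq[k]$, where $(k,|I|)$ is $(4,3)$ or $(5,5)$. Suppose that we are given $O(1)$ forms in $k$ variables, each of partition rank at most $r$. Then there are subspaces $U'\leq U$ of codimension $O(r^2)$ in $G$ and a free family on $U$ of size $O(r)$ such that $W_I(\delta|_U)$ vanishes on $U'$ for each given form $\delta$.
\end{lemma}

\begin{proof}
Write each given form as a sum of at most $r$ products, and pass to a subspace on which the products with a linear factor vanish. Every remaining product has the shape $\eta=\gamma(x_i,x_j)\gamma'(x_{[k]\setminus\{i,j\}})$ with $\{i,j\}\subseteq I$. (When $k=4$, one of the two factors avoids the index outside $I$.) Apply Lemma~\ref{free} to all the forms $\gamma$ to obtain $U$ and $\B$.

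Since $\gamma$ lies in the span of $\B$, equation~\eqref{dual} gives $P_{ij}\eta=\eta$. So $W_I\eta$ is the sum of the forms $P_{i'j'}\eta$ over the other pairs $\{i',j'\}\subseteq I$. If $\{i',j'\}$ meets $\{i,j\}$, then $P_{i'j'}$ fixes one of the two arguments of $\gamma$. If it does not, then $k=5$ and $P_{i'j'}$ fixes two of the three arguments of $\gamma'$. Either way, each of the $|\B|$ terms of $P_{i'j'}\eta$ has a linear factor. Let $U'$ be the common kernel of these linear factors, of which there are $O(r^2)$ in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symm}]
If $k\leq3$, the forms $\alpha+\pi\alpha$ all vanish on a subspace of codimension $O(r)$, and we pass to that subspace. Otherwise take $I=[3]$ if $k=4$ and $I=[5]$ if $k=5$. Apply Lemma~\ref{kill} to the forms $\alpha+\pi\alpha$ with $\pi(I)=I$, restrict $\alpha$ to $U$, and put $\beta=W_I\alpha$. By~\eqref{W}, we have $\prank(\alpha+\beta)=O(r)$, and $\beta+\pi\beta=W_I(\alpha+\pi\alpha)$ vanishes on $U'$ for all these $\pi$. Now pass to $U'$.
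\end{proof}

\section{Approximately alternating forms}

\begin{proof}[Proof of Theorem~\ref{alt}]
\textbf{Case 1: $k=3$.} The bilinear form $D\alpha$ vanishes on a subspace of codimension at most $r$, and there $\alpha$ is alternating.

\medskip\noindent\textbf{Case 2: $k=5$.} Apply Lemma~\ref{kill} to the four-variable form $D\alpha$ with $I=\{2,3,4\}$, and restrict $\alpha$ to $U$. By~\eqref{W}, the form $\beta=W_{[5]}\alpha$ is symmetric and $\prank(\alpha+\beta)=O(r)$. Now set $x_1=x_2$. In $P_{12}\alpha$, the terms indexed by $b$ and $b^\T$ cancel. For $j\geq3$, the forms $P_{1j}\alpha$ and $P_{2j}\alpha=(1\,2)P_{1j}\alpha$ cancel. What is left is $\alpha+P_{34}\alpha+P_{35}\alpha+P_{45}\alpha$, which means that
\[D\beta=W_{\{2,3,4\}}D\alpha.\]
This vanishes on $U'$, so $\beta$ is alternating there.

\medskip\noindent\textbf{Case 3: $k=4$.} Pass to a subspace of codimension $O(r)$ on which the trilinear form $D\alpha$ vanishes and each $\delta_\pi=\alpha+\pi\alpha$ is a sum of at most $r$ products of two bilinear forms. After applying Lemma~\ref{free}, we have a free family of size $O(r)$ such that each $\delta_\pi$ is a linear combination of the \emph{monomials}
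\[b_s(x_i,x_j)\,b_t(x_{i'},x_{j'}),\qquad\{i,j,i',j'\}=[4].\]
Say that a point $x\in G^4$ is \emph{dual} to a monomial $\mu$ if the two factors of $\mu$ equal $1$ at $x$ and all the other values $b_s(x_i,x_j)$ equal $0$. Such points exist by freeness. Evaluating a combination of monomials at such a point returns the coefficient of $\mu$.

The group $\Sym_4$ permutes the monomials. The stabilizer of the displayed monomial is trivial if $s\neq t$, and is generated by $(i\,i')(j\,j')$ if $s=t$. From each orbit choose one monomial and one point dual to it, and let $X$ consist of all rearrangements $x\circ\pi=(x_{\pi(1)},\dots,x_{\pi(4)})$ of the chosen points. If $x$ is dual to $\mu$, then $x\circ\pi$ is dual to $\pi^{-1}\mu$. So every monomial has a dual point in $X$. It has exactly one if $s\neq t$, and exactly two if $s=t$.

\emph{We claim that when there are two, $\alpha$ takes the same value at both.} Write $b=b_s$, and let the chosen monomial in the orbit be $\mu=b(x_3,x_1)b(x_4,x_2)$. Its dual points in $X$ are $x=(v,v',u,u')$ and $x'=(v',v,u',u)$, where $b(u,v)=b(u',v')=1$ and all other values of the family on these four vectors are $0$. Exactly two monomials are non-zero at $(u,u,v,v)$, namely $b(x_1,x_3)b(x_2,x_4)$ and $b(x_1,x_4)b(x_2,x_3)$. The points $(u,u',v,v')$ and $(u',u,v,v')$ are dual to them. Hence every combination $\delta$ of monomials satisfies
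\[\delta(u,u,v,v)=\delta(u,u',v,v')+\delta(u',u,v,v').\]
Take $\delta=\alpha(x_1,x_2,x_3,x_4)+\alpha(x_3,x_4,x_1,x_2)$. The left-hand side is $0$ because $D\alpha=0$. Since $\alpha$ is symmetric in its first two variables, the right-hand side is
\[\alpha(v,v',u,u')+\alpha(v,v',u',u)=\alpha(x)+\alpha(x').\]
So $\alpha(x)=\alpha(x')$. Also $\delta_\pi(x)=\delta_\pi(x')$ for every $\pi$, both being the coefficient of $\mu$ in $\delta_\pi$. It follows that $\alpha(x\circ\pi)=\alpha(x'\circ\pi)$, which proves the claim for the whole orbit.

For each monomial $\mu$, let $\lambda_\mu$ be the value of $\alpha$ at the points of $X$ dual to $\mu$. Put
\[\varepsilon=\sum_\mu\lambda_\mu\mu,\qquad\beta=\alpha+\varepsilon.\]
Then $\prank\varepsilon=O(r^2)$ and $\beta$ vanishes on $X$. As $X$ is closed under rearrangement, $\beta+\pi\beta$ also vanishes on $X$. But $\beta+\pi\beta=\delta_\pi+\varepsilon+\pi\varepsilon$ is a combination of monomials, so it is zero. Thus $\beta$ is symmetric.

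Finally, $\varepsilon=\alpha+\beta$ is invariant under $(1\,2)$, which fixes no monomial. So $\varepsilon$ is a sum of pairs $\mu+(1\,2)\mu$, each of which vanishes when $x_1=x_2$. Therefore $D\beta=D\alpha=0$.
\end{proof}

In the language of group cohomology, Case 3 is an instance of Shapiro's lemma: a cocycle with values in a permutation module is a coboundary once this has been checked on the stabilizers.

\section{Proof of the inverse theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $k$. Call a quantity \emph{small} if it is $O(\log^{O(1)}(2/c))$. We have $M(\alpha)\geq c$. By Lemma~\ref{symarg} and Theorem~\ref{ranks}, $\prank(\alpha+\pi\alpha)$ is small for every transposition $\pi$, and hence for every $\pi\in\Sym_k$. Let $\beta$ be the form given by Theorem~\ref{symm}, so that $\prank(\alpha+\beta)$ is small. If $k=2$ we are done, because symmetric bilinear forms are strongly symmetric.

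Let $k\geq3$. Lemmas~\ref{add} and~\ref{diag} give
\[M(D\beta)\geq M(\beta)^3\geq2^{-3\prank(\alpha+\beta)}c^3,\]
so $\log(2/M(D\beta))$ is small. By the induction hypothesis there is a strongly symmetric $\tau$ with $\prank(D\beta+\tau)$ small. By Lemma~\ref{lift}, $\tau=D\sigma$ for a strongly symmetric $\sigma$. The form $\beta+\sigma$ has the same exact and approximate symmetries as $\beta$, and its diagonal is $D\beta+\tau$. So it satisfies the hypotheses of Theorem~\ref{alt} with a small $r$, and there is an alternating $\sigma'$ with $\prank(\beta+\sigma+\sigma')$ small. The form $\sigma+\sigma'$ is strongly symmetric, and $\prank(\alpha+\sigma+\sigma')$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{inverse}]
We use induction on $k$. The case $k=2$ is the inequality $\|f\|_{\U^2}^2\leq\max_\xi|\hat f(\xi)|$. For $k\geq3$, Theorem~\ref{partial} gives a form $\alpha$ in $k-1$ variables with $C(f,\alpha)\geq c'$, where $c'$ is the bound stated there. Theorem~\ref{main} and Lemma~\ref{add} then give a strongly symmetric $\sigma$ with $C(f,\sigma)\geq\exp(-O(\log^{O(1)}(2/c')))$. By~\cite[Proposition 3.5]{Tidor}, there is a non-classical polynomial $q$ of degree at most $k-1$ whose additive derivative in the directions $a_1,\dots,a_{k-1}$ is the constant $\frac12\sigma(a_1,\dots,a_{k-1})$ modulo $1$. Thus
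\[\|fe^{2\pi iq}\|_{\U^{k-1}}^{2^{k-1}}=C(f,\sigma),\]
and we apply the induction hypothesis to $fe^{2\pi iq}$.
\end{proof}

\section{Concluding remarks}

The tower in Corollary~\ref{inverse} now comes from Theorem~\ref{partial} alone. Every other step loses at most quasipolynomially, so a quasipolynomial bound in Theorem~\ref{partial} gives one in Corollary~\ref{inverse}. Theorem~\ref{partial} is deduced in~\cite{GM} from a structure theorem for Freiman multihomomorphisms, and a quasipolynomial version of that theorem, valid in every characteristic, is given in~\cite{MilQP}. We do not repeat the deduction here.

Lemmas~\ref{lift}--\ref{diag} hold for any number of variables. The restriction $k\leq5$ enters through the fact that every product then has a linear or bilinear factor. In six variables one meets products of two trilinear forms, to which Lemma~\ref{kill} does not apply. We have not proved Theorem~\ref{main} for $k\geq6$.

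\end{document}
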